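# Sharp bounds on the magnetic field of vortices in multilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the magnetic field in a Ginzburg–Landau multilayer is never inverted in equilibrium when the applied field $H$ is parallel to the layers. The local field lies between $0$ and $2H$ for every layer profile, anisotropy and field strength, and neither bound can be improved. Inversion does occur in metastable states, and we give a lower bound on its cost in free energy.

---

The field of a vortex need not point the same way everywhere. It is known to reverse in anisotropic superconductors when the vortex is tilted away from the crystal axes [1]. For fields parallel to the layers of a layered material, an inversion was reported by Koyama, Takezawa and Tachiki [2] in a discrete model. Theodorakis and Leontidis [3] then argued, from an approximate treatment of a continuous model, that inversion is generic in dense vortex lattices, once the period $d$ of the structure greatly exceeds a penetration depth $\lambda$ and the applied field is high.

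Our purpose is to settle this question for the model of [3], with no approximation and no assumption about the vortices. For equilibrium states the answer is the opposite of the one proposed there: $0\le h\le 2H$ always. The same bounds hold for arbitrary inhomogeneity in the plane normal to the field, and for Lawrence–Doniach stacks of inequivalent layers. We also construct locally stable inverted states in the model of [3], and we locate the step of the earlier calculation that fails.

The mechanism is simple. If all windings are positive, the London equation and the maximum principle give $h\ge0$ at once. The difficulty is that a ground state may contain antivortices, as computations for patterned samples show [4]. However, if $h$ leaves the interval $[0,2H]$, its worst value is taken on a vortex or an antivortex. Remove that one while keeping $|\Psi|$ fixed, and then repeat. A single removal may raise the energy, but the successive changes form a telescoping sum. The whole sequence releases an energy at least proportional to the original violation.

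Let the layers be normal to $z$, and let the applied field $H\ge0$ be along $x$. In the units of [3], where the period is $1$ and the flux quantum is $2\pi$, the Gibbs free energy density of an $x$-independent state is

$$
g=\alpha(z)|\Psi|^2+\tfrac12|\Psi|^4+\nu\Gamma^2|D_y\Psi|^2+\nu|D_z\Psi|^2+\gamma^{-1}(h-H)^2 . \tag{1}
$$

Here $D=\nabla-iA$, $h=\partial_yA_z-\partial_zA_y$, $\Gamma$ is the anisotropy, and $\gamma=d^2/(\nu\Gamma^2\lambda^2)$. After multiplication by $\gamma$, this is a special case of

$$
G=\int_\Omega\Big[a|\Psi|^2+\tfrac12\beta|\Psi|^4+\overline{D\Psi}\cdot T\,D\Psi+(h-H)^2\Big]dy\,dz . \tag{2}
$$

We allow $a$, $\beta$ and the real symmetric matrix $T$ to be any bounded measurable functions of $(y,z)$, with $\beta$ and $T$ uniformly positive. The fields $\Psi$ and $A$ belong to the Sobolev space $H^1$. We treat three problems:

1. A finite sample at given $H$. The cross section $\Omega$ is a bounded, simply connected Lipschitz domain.
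2. A periodic cell $\Omega$ at given $H$. The fields are periodic up to gauge transformations, and the flux is any multiple of $2\pi$.
3. A periodic cell with prescribed flux $2\pi N$, where $N\ge0$ is an integer.

We write $G_0$ for the minimum of $G$ in the problem considered, and call the minimizers ground states. A lattice that is optimal among all periodic states is in particular a ground state in its own cell.

Dependence on $x$ changes nothing for a prism that is periodic along $x$. The three-dimensional energy is the $x$-integral of (2), plus nonnegative terms containing $D_x\Psi$, $h_y$ and $h_z$. These terms vanish for $x$-independent states. Hence a three-dimensional ground state has its field along $x$, and its cross sections minimize (2).

Put $\Delta(h)=|h-H|-H$ in problems 1 and 2, and $\Delta(h)=-h$ in problem 3. Write $t_+=\max(t,0)$. Our main result is the following.

*Every configuration satisfies*

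$$
G-G_0\ \ge\ \inf_{b\ge0}\Big\{2\pi b+\int_\Omega\big(\Delta(h)-b\big)_+^2\Big\}. \tag{3}
$$

*Consequently every ground state satisfies, almost everywhere,*

$$
0\le h\le 2H\quad\text{(problems 1 and 2)},\qquad h\ge0\quad\text{(problem 3)}. \tag{4}
$$

The second statement follows from the first, because the right side of (3) vanishes only if $\Delta(h)\le0$.

We begin the proof by simplifying the zeros of $\Psi$. Fix a configuration with energy $G$ and field $h$, and fix $\epsilon>0$. The functional is continuous in $H^1$, so we may pass to a nearby smooth configuration. By Sard's theorem, an arbitrarily small perturbation leaves finitely many zeros, none of them on the boundary. In a finite sample it suffices to subtract a small regular value from $\Psi$. In a periodic cell we add a small generic combination of finitely many smooth functions that obey the same periodicity conditions and have no common zero.

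Next we multiply $\Psi$ by a cutoff that vanishes within a distance $\delta$ of each zero, equals $1$ beyond $2\delta$, and has gradient $O(1/\delta)$. Since $|\Psi|=O(\delta)$ there, the change tends to zero in $H^1$. We thus obtain a configuration with energy at most $G+\epsilon$, whose field $h^\epsilon$ is within $\epsilon$ of $h$ in $L^2$. Its amplitude $f=|\Psi|$ is Lipschitz and vanishes on finitely many disjoint discs $B_j$. On the rest of $\Omega$, which we call $\Omega'$, we have $\Psi=fe^{i\theta}$, and $q=\nabla\theta-A$ is bounded. Let $n_j$ be the winding number around $B_j$.

From now on $f$ is frozen. Any configuration with this amplitude has energy

$$
G_f+\int_{\Omega'}f^2\,q\cdot Tq+\int_\Omega(h-H)^2 , \tag{5}
$$

where $G_f$ depends on $f$ alone. Put $W=(f^2+\eta)T$ with $\eta>0$. The energy (5) is then at most $G_f+E$, where

$$
E(q,h)=\int_{\Omega'}q\cdot Wq+\int_\Omega(h-H)^2 . \tag{6}
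$$

We choose $\eta$ so small that our configuration has $G_f+E\le G+2\epsilon$.

Let $X$ be the space of real $H^1$ functions $u$ that take a constant value $u_j$ on each $B_j$. They are required to vanish on $\partial\Omega$ in problem 1, and to be periodic otherwise. Write $\nabla^\perp u=(\partial_zu,-\partial_yu)$. Stokes' theorem gives

$$
\int_{\Omega'}q\cdot\nabla^\perp u+\int_\Omega hu=2\pi\sum_jn_ju_j\qquad\text{for all }u\in X. \tag{7}
$$

Conversely, let $(q,h)$ be any square integrable pair that satisfies (7) with some integers $n_j$. Choose $A\in H^1$ with $\operatorname{curl}A=h$. Equation (7) says that $q+A$ is curl free in $\Omega'$, with circulation $2\pi n_j$ around $B_j$. Hence $q+A=\nabla\theta$ with $e^{i\theta}$ single valued, and $\Psi=fe^{i\theta}$ is admissible. In a periodic cell we carry out this construction on the whole plane. The result is periodic up to gauge transformations because $f$, $q$ and $h$ are periodic, and the choice $u=1$ shows that its flux is $2\pi\sum n_j$.

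We can now minimize $E$ for any set of integers $n=(n_j)$. Give $X$ the scalar product

$$
\langle u,v\rangle=\int_{\Omega'}\nabla^\perp u\cdot W^{-1}\nabla^\perp v+\int_\Omega uv ,
$$

and let $e^n\in X$ be the unique solution of

$$
\langle e^n,u\rangle=2\pi\sum_jn_ju_j-H\int_\Omega u\qquad\text{for all }u\in X. \tag{8}
$$

The pair $q^n=W^{-1}\nabla^\perp e^n$, $h^n=H+e^n$ satisfies (7), and its energy (6) is $E_n=\langle e^n,e^n\rangle$. It comes from an admissible configuration, so

$$
G_f+E_n\ge G_0 \tag{9}
$$

for every $n$. In problem 3 this holds for every $n$ with $\sum n_j=N$.

If $(q,h)$ is another pair with the same $n$, the difference of the two pairs satisfies (7) with zero right side. Taking $u=e^n$ shows that the cross term in $E$ vanishes. For the windings $n$ of our original configuration we therefore have

$$
G+2\epsilon\ \ge\ G_f+E_n+\|h^\epsilon-h^n\|_2^2 . \tag{10}
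$$

Two properties of (8) will be needed. The first is a maximum principle. Suppose that $u\in X$ obeys $\langle u,v\rangle\le\sum c_jv_j$ for all nonnegative $v\in X$. Then

$$
u\le\tau:=\max\big(\{0\}\cup\{u_j:\ c_j>0\}\big). \tag{11}
$$

Indeed, $v=(u-\tau)_+$ belongs to $X$ and vanishes on every disc with $c_j>0$, so $\langle u,v\rangle\le0$. The gradient part of $\langle u,v\rangle$ is nonnegative, and $\int uv\ge\int v^2$. Hence $v=0$.

The second property gives the energy released when one winding changes. Let $\tilde n$ be obtained from $n$ by replacing $n_j$ with $n_j-s$, where $s=\pm1$. By (8),

$$
E_n-E_{\tilde n}=\langle e^n-e^{\tilde n},\,e^n+e^{\tilde n}\rangle=2\pi s\,\big(e^n_j+e^{\tilde n}_j\big). \tag{12}
$$

We come to the central step, first for problems 1 and 2. Let $w=-e^0$, so that $H-w$ is the field with no windings. Equation (11) gives $w\ge0$, and testing the equation for $w$ with $(w-H)_+$ gives $w\le H$. Define

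$$
M(n)=\operatorname*{ess\,sup}_\Omega\big(|e^n|-w\big)_+ .
$$

For nonnegative $v\in X$ we have

$$
\langle e^n-w,v\rangle=2\pi\sum n_jv_j-2H\int v,\qquad\langle -e^n-w,v\rangle=-2\pi\sum n_jv_j .
$$

Apply (11) to both functions. It shows that $M(n)$ is finite. It also shows that, if $M(n)>0$, there is a disc with $n_j\ne0$ on which

$$
s\,e^n_j-w_j=M(n),\qquad s=\operatorname{sign}n_j .
$$

Remove one unit of winding from that disc. The new field satisfies $s\,e^{\tilde n}_j+w_j\ge-M(\tilde n)$, by the definition of $M$. Adding the last two relations and using (12), we find

$$
E_n-E_{\tilde n}\ \ge\ 2\pi\big[M(n)-M(\tilde n)\big]. \tag{13}
$$

We repeat this operation as long as $M>0$. Each step lowers $\sum|n_j|$ by one, so the process ends at some $n'$ with $M(n')=0$. The inequalities (13) add up to $E_n-E_{n'}\ge2\pi M(n)$. Applying (9) to $n'$, we obtain

$$
G_f+E_n\ \ge\ G_0+2\pi M(n),\qquad\Delta(h^n)\le M(n), \tag{14}
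$$

where the second inequality uses $w\le H$.

In problem 3 the windings must be removed in pairs. At fixed flux $H$ only adds a constant to $G$, so we put $H=0$ and $e^n=h^n$. Now define $M(n)=\operatorname{ess\,sup}(-h^n)_+$. If $M(n)>0$, then (11) provides a disc with $n_j<0$ and $h^n_j=-M(n)$. Raise $n_j$ by one to obtain $\tilde n$.

The field $h^{\tilde n}$ has positive flux $2\pi(N+1)$. By (11), it attains its maximum on a disc $B_k$ with $\tilde n_k>0$. Lower $\tilde n_k$ by one to obtain $\hat n$, which again has total winding $N$. Two applications of (12) give

$$
E_n-E_{\hat n}=2\pi\Big[-h^n_j+\big(h^{\tilde n}_k-h^{\tilde n}_j\big)+h^{\hat n}_k\Big]\ \ge\ 2\pi\big[M(n)-M(\hat n)\big].
$$

Each such step lowers $\sum|n_j|$ by two. The sum telescopes as before, and (14) holds in this case too.

Combining (10) and (14), with $b=M(n)$, yields

$$
G-G_0+2\epsilon\ \ge\ 2\pi b+\|h^\epsilon-h^n\|_2^2 . \tag{15}
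$$

Since $\Delta(h^n)\le b$, we have $|h^\epsilon-h^n|\ge(\Delta(h^\epsilon)-b)_+$ pointwise. The square root of the right side of (3) is a 1-Lipschitz function of $h\in L^2$, so we may let $\epsilon\to0$. This proves (3), and with it (4).

In a finite sample the bounds are strict for $H>0$, by an explicit margin. Let $\pi R^2$ be the area of $\Omega$, let $T_*$ be a constant matrix with $T\le T_*$, and put

$$
\rho_*=\operatorname{ess\,sup}(-a/\beta)_+,\qquad\lambda_*^{-2}=\rho_*\sqrt{\det T_*}.
$$

*Every ground state of problem 1 satisfies*

$$
\frac{H}{I_0(R/\lambda_*)}\ \le\ h\ \le\ 2H-\frac{H}{I_0(R/\lambda_*)}, \tag{16}
$$

*where $I_0$ is the modified Bessel function.* The left side is the London field on the axis of a homogeneous round cylinder in the Meissner state.

To prove (16), note that a ground state has $|\Psi|^2\le\rho_*$, since truncating its amplitude would otherwise lower $G$. We can therefore arrange $f^2+\eta\le\rho_*+\epsilon$ in the construction above. After an area-preserving linear change of coordinates, the gradient part of $\langle u,u\rangle$ has density at least $\lambda_\epsilon^2|\nabla u|^2$, with $\lambda_\epsilon\to\lambda_*$.

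We now use Talenti's level set method [5]. Let $\mu(t)$ be the area of $\{w>t\}$. Test the equation for $w$ with $(w-t)_+$ and differentiate in $t$. The coarea formula and the Cauchy–Schwarz and isoperimetric inequalities then give, for almost every $t>0$,

$$
4\pi\lambda_\epsilon^2\,\mu(t)\le-\mu'(t)\int_{\{w>t\}}(H-w).
$$

The increasing rearrangement $U$ of $H-w$ therefore obeys

$$
U(s)\le U(0)+\int_0^s\frac{ds'}{4\pi\lambda_\epsilon^2s'}\int_0^{s'}U .
$$

Iteration produces the power series of $I_0$, so $U(s)\le U(0)\,I_0(\sqrt{s/\pi}/\lambda_\epsilon)$. Since $U(\pi R^2)=H$, we get $w\le H-H/I_0(R/\lambda_\epsilon)$. For a ground state, (15) forces $b\to0$ and $h^n\to h$ in $L^2$ as $\epsilon\to0$. The inequality $|h^n-H|\le w+b$ then becomes (16).

The argument also applies to discrete layers. Consider sheets $k=0,\dots,K$ occupying $0\le y\le\ell$, with the Lawrence–Doniach energy

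$$
\begin{aligned}
G={}&\sum_{k=0}^K\int\Big[a_k|\Psi_k|^2+\tfrac12\beta_k|\Psi_k|^4+t_k|(\partial_y-iA_k)\Psi_k|^2\Big]dy\\
&+\sum_{k=1}^K\int\Big[J_k|\Psi_k-e^{iP_k}\Psi_{k-1}|^2+s_k(h_k-H)^2\Big]dy .
\end{aligned}\tag{17}
$$

Here $A_k$ is the value of $A_y$ on sheet $k$, and $P_k$ is the integral of $A_z$ across gap $k$, whose width is $s_k$. The field is given by $s_kh_k=P_k'-A_k+A_{k-1}$. The positive constants $\beta_k,t_k,J_k,s_k$ and the real constants $a_k$ may all differ from layer to layer.

*Inequality (3), with $\Delta(h)=|h-H|-H$ and $\int_\Omega$ replaced by $\sum s_k\int dy$, holds for (17). Thus every ground state has $0\le h_k\le2H$.*

For the proof, approximate by smooth fields with $\Psi_k=f_ke^{i\theta_k}$ nowhere zero. After a small shift of $P_k$, the phase differences $\varphi_k=\theta_k-\theta_{k-1}-P_k$ meet odd multiples of $\pi$ at only finitely many interior points. These points play the role of the discs. Let $p_k\in[-\pi,\pi]$ be $\varphi_k$ reduced modulo $2\pi$, and let $q_k=\theta_k'-A_k$. Then

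$$
p_k'+s_kh_k-q_k+q_{k-1}=2\pi\sum_jn_j\,\delta(y-y_j), \tag{18}
$$

where the sum runs over the points in gap $k$. This replaces (7). Any square integrable solution of (18) with integers $n_j$ is again admissible. One removes the jumps of $p_k$ to recover $\varphi_k$, and takes $\Psi_k=f_k$, $A_k=-q_k$, $P_k=-\varphi_k$.

The Josephson energy is not quadratic, but for $|p|\le\pi$ and all real $\tilde p$,

$$
2(1-\cos\tilde p)\le2(1-\cos p)+\frac{\sin p}{p}\,(\tilde p^{\,2}-p^2). \tag{19}
$$

For $|\tilde p|\le\pi$ this follows by differentiating in $\tilde p$, since $\sin x/x$ decreases on $[0,\pi]$. For other $\tilde p$, reduction modulo $2\pi$ only lowers the right side.

Freeze the amplitudes, and put $W_k=J_kf_kf_{k-1}(\sin p_k)/p_k+\eta$, evaluated on the given configuration. By (19), the energy of every competitor is at most a fixed constant plus

$$
E=\sum_{k=0}^K\int t_kf_k^2q_k^2+\sum_{k=1}^K\int\big[W_kp_k^2+s_k(h_k-H)^2\big].
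$$

For the given configuration the error is $O(\eta)$. The space $X$ now consists of $H^1$ functions $u_1(y),\dots,u_K(y)$ vanishing at $y=0,\ell$. With $u_0=u_{K+1}=0$, its norm is

$$
\langle u,u\rangle=\sum_{k=1}^K\int\Big[\frac{(u_k')^2}{W_k}+s_ku_k^2\Big]+\sum_{k=0}^K\int\frac{(u_{k+1}-u_k)^2}{t_kf_k^2}.
$$

The minimizer for given $n$ has $W_kp_k=-e_k'$ and $t_kf_k^2q_k=e_{k+1}-e_k$. The derivative and difference terms of $\langle u,(u-\tau)_+\rangle$ are nonnegative for $\tau\ge0$. Hence (8)–(15) hold unchanged, with the values on the discs replaced by the values at the points $y_j$. This completes the proof.

We next show that (4) cannot be improved, and that it fails for metastable states. We use the model (1) itself. Take $\alpha=-1$ in layers of thickness $t<1$, with $\nu\pi^2<t^2$, and $\alpha=\Lambda$ in the gaps. Take a cell of width $\ell$ containing $K$ periods, so that each gap has area $S=\ell(1-t)$. Given integers $n_1,\dots,n_K$, let $h_*$ equal $2\pi n_i/S$ in the $i$th gap and zero in the layers.

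*For every $H\ge0$, as $d/\lambda\to\infty$ with $\Lambda\to\infty$ fast enough, $G$ has local minimizers whose fields converge to $h_*$ in $L^2$. If all $n_i=1$ and $\pi/S<H<2\pi/S$, they can be taken to be ground states of problem 2.*

The proof follows the usual construction of persistent current states [6]. Let $F_\Lambda[f]$ be the integral of the first four terms of (1) for real $\Psi=f$ and $A=0$, and let $m_\Lambda$ be its minimum. By weak lower semicontinuity, $m_\Lambda$ increases to the minimum $m_\infty$ over functions vanishing in the gaps. Because $\nu\pi^2<t^2$, every nonnegative minimizer $f_\infty$ of the latter problem is nonzero in each layer, and hence positive inside it. Choose $\Lambda=\Lambda(\gamma)\to\infty$ so that $\gamma(m_\infty-m_\Lambda)\to0$.

Minimize $G$ with total flux $2\pi\sum n_i$, under the weakly closed constraints $|\Phi_i-2\pi n_i|\le\pi$ on the fluxes $\Phi_i$ through the gaps. For comparison, take the field $h_*$ in a gauge with $A_z=0$ and with $A_y$ a constant multiple of $2\pi/\ell$ in each layer, and take $\Psi=f_\infty e^{iA_yy}$. This state carries no current. Therefore the constrained minimizer obeys

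$$
\gamma\big(F_\Lambda[|\Psi|]-m_\Lambda\big)+\gamma\,C+\int(h-H)^2\ \le\ \int(h_*-H)^2+o(1), \tag{20}
$$

where $C=\nu\int|\Psi|^2(\Gamma^2q_y^2+q_z^2)$ is the kinetic energy of its currents.

In a Coulomb gauge the minimizers are bounded in $H^1$. By (20), any weak limit has an amplitude $f_\infty$ and no current. So $A=\nabla\theta$ inside each layer. The limiting field thus vanishes in the layers, and its flux through each gap is a multiple of $2\pi$. The constraints force this flux to be $2\pi n_i$.

Among such fields $h_*$ is the unique minimizer of $\int(h-H)^2$. Hence (20) implies $h\to h_*$ strongly. For large $\gamma$ the constraints are inactive, and we have local minimizers.

For the last assertion we drop the constraints. The total flux stays bounded by (20), and the same argument gives a limit with integer fluxes. In the stated range of $H$, one quantum in every gap is the unique best choice. This completes the proof.

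Taking $H$ just above $\pi/S$, we obtain ground states whose field is arbitrarily close to $2H$ in the gaps and to $0$ in the layers. Both constants in (4) are thus optimal. The upper one also matches the familiar relation $h(0)\approx2H_{c1}$ for a vortex in an extreme type II superconductor [7]. Taking some $n_i<0$ instead, we obtain inversions of any desired depth, at any applied field. They are caused by trapped antivortices, and (3) bounds their excess energy from below.

It remains to explain the inversion found in [3]. That work uses $\Psi=\psi(\rho)e^{i\phi}$, with $\rho=(z^2+y^2/\Gamma^2)^{1/2}$, and an azimuthal potential $A(\rho)$. With $Q=\rho A-1$, Ampère's law for this ansatz reads

$$
\rho\,\Gamma\,\frac{dh}{d\rho}=\frac{d^2}{\lambda^2}\,Q\psi^2 .
$$

It is a local law and must hold throughout the cell. Outside a small core, however, [3] uses its Eq. (17), which has an extra term $\Gamma(H-h)$ on the left. That term permits $h-H\propto\rho$ where $\psi=0$, which is a current without carriers. This linear descent is what produces the negative field in Eq. (24) of [3].

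The extra term appears because the ansatz is varied over a truncated cell on which it is not periodic. The gauge invariant quantity $q_z=-yQ/(\Gamma\rho^2)$ takes opposite values on the two sides $y=\pm L$. For profiles depending only on $z$, the exact equation wherever $\psi>0$ is $(h'/\psi^2)'=(d^2/\lambda^2)h$. It allows no negative minimum between two planes on which $h>0$, so the profiles of [3] are not metastable solutions either.

In summary, a parallel field is never inverted in an equilibrium state of these models. This also excludes, as equilibrium states, the vortex chains with an inverted field between them that were suggested at the end of [3]. An inversion observed deep inside a multilayer would point to metastability, to a misaligned field, or to physics absent from (2).

The inversions established elsewhere lie outside our hypotheses. They involve tilted vortices [1], several condensates [8], broken inversion symmetry [9], or rapidly moving fluxons [10]. We know the calculation of [2] only through its description in [3], and we do not claim that its model is exactly (17). Within (17), inequivalent layers produce no inversion in a ground state.

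Eliminating the phase in favor of $h$, and using functions that are constant on holes, are standard tools in the mathematical theory of vortices [11]. The closest work in method is that of Murakami [12]. He also freezes the amplitude and compares different assignments of windings, in proving that the axisymmetric vortex minimizes the energy at unit flux in the homogeneous plane. Positivity of $h$ follows in that case. To our knowledge, the telescoping inequality (13) and the bounds (3), (4) and (16), valid for any number of vortices and any inhomogeneity, are new.
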